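\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{{\Large The provability logics of Feferman's predicates}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\IS}[1]{\mathsf{I\Sigma}_{#1}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\PRL}{\mathrm{Pr}_\emptyset}
\newcommand{\PRF}[1]{\mathrm{Pr}^{\mathrm{F}}_{#1}}
\newcommand{\PRM}{\mathrm{Pr}^{\mathrm{mF}}_T}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\gdl}[1]{\ulcorner#1\urcorner}
\newcommand{\tri}{\triangle}
\newcommand{\GL}{\mathsf{GL}}
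\newcommand{\KD}{\mathsf{KD}}
\newcommand{\BF}{\mathsf{BF}}
\newcommand{\BMF}{\mathsf{BMF}}
\newcommand{\PL}{\mathsf{PL}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\Sub}{\mathrm{Sub}}

\newcommand{\D}[1]{\mathbf{D#1}}
\newcommand{\FD}{\mathbf{FD1}}
\newcommand{\PC}{\mathbf{PC}}
\newcommand{\SC}{\mathbf{\Sigma_1 C}}
\newcommand{\Cns}{\mathbf{Cns}}
\newcommand{\Agr}{\mathbf{Agr}}
\newcommand{\Cmp}{\mathbf{Cmp}}
\newcommand{\Env}{\mathbf{Env}}

\begin{document}

\maketitle

\begin{abstract}
We determine the joint logic of ordinary provability with each of two provability predicates having built-in consistency.
First, we prove that Visser's bimodal logic $\BMF$ is arithmetically complete for the modified Feferman predicate.
This solves the problem of embedding lolly models into arithmetic, which Visser left open in 1989.
Secondly, we prove that the principles of Montagna and Visser are exactly the principles common to all Feferman predicates, and that a single explicit Feferman predicate satisfies no others.
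We also obtain uniform versions of both theorems and analogues of Solovay's second theorem.
\end{abstract}

\section{Introduction}

Feferman \cite{Fef60} showed that the second incompleteness theorem depends on the way in which provability is expressed.
Let $\tau_0, \tau_1, \ldots$ be an increasing chain of finite subtheories which exhausts Peano Arithmetic $\PA$, and consider the following predicate.
\begin{itemize}
	\item $\varphi$ is \textit{Feferman provable} if some consistent $\tau_n$ proves $\varphi$.
\end{itemize}
This predicate defines the set of theorems of $\PA$, and yet $\PA$ proves the corresponding consistency statement.
It has become a basic tool in the study of interpretability.

Solovay \cite{Sol76} proved that the modal logic of the ordinary provability predicate of $\PA$ is $\GL$.
The corresponding study of Feferman's predicate was begun by Montagna \cite{Mon78} and continued by Visser \cite{Vis89}.
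When $\Box$ is read as ordinary provability and $\tri$ as Feferman provability, the following principles hold for every chain.
\begin{description}
	\item [A1] $\tri(A \to B) \to (\tri A \to \tri B)$.
	\item [A2] $\neg \tri \bot$.
	\item [A3] $\Box A \leftrightarrow (\tri A \lor \Box \bot)$.
	\item [A4] $\Box A \to \Box \tri A$.
	\item [A5] $\Box A \to \tri \Box A$.
\end{description}
We write $\BF$ for the normal bimodal logic obtained by adding these principles to $\GL$.

Shavrukov \cite{Sha94} proved an arithmetical completeness theorem for the particular chain $\IS{1}, \IS{2}, \ldots$, which goes back to Smory\'nski \cite{Smo89}.
His logic contains the further principle $\tri A \to \tri((\tri B \to B) \lor \tri A)$, which comes from the fact that each member of this chain proves reflection for the preceding one.
He also observed that the behavior of Feferman's predicate depends on the chain.
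To our knowledge, it has remained unknown whether $\BF$ contains all the principles that are independent of the chain.

Visser \cite{Vis89} also introduced the following variant.
\begin{itemize}
	\item Run through all proofs in $\PA$ in order, and accept the conclusion of a proof if it is consistent with the sentences accepted so far.
	Then $\varphi$ is \textit{provable in the modified Feferman system} if it is eventually accepted.
\end{itemize}
This predicate satisfies $\BF$ together with the following principle, and the resulting logic is Visser's $\BMF$.
\begin{description}
	\item [A6] $\Box \bot \to (\tri A \lor \tri \neg A)$.
\end{description}
In a finite frame for $\BMF$, the accessibility relation for $\tri$ is a function on the points at which $\Box \bot$ holds.
Hence each orbit looks like a lolly: it consists of a stick leading into a circle.
Visser proved that $\BMF$ is complete for such frames.
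He embedded into arithmetic the models without sticks, and he asked whether all lolly models can be embedded.
An affirmative answer is what is needed for the arithmetical completeness of $\BMF$.

In this paper, we answer both questions.
For $\PA$, our results read as follows.
\begin{itemize}
	\item The joint logic of ordinary provability and modified Feferman provability is exactly $\BMF$ (Theorem \ref{MT1}).
	We do not adjust the proof predicate or the order of proofs.
	\item The joint logic of ordinary provability and Feferman provability for the chain
	\[
		\IS{n} + (\Con(\IS{n}) \to \IS{n+1}) \qquad (n \geq 1)
	\]
	is exactly $\BF$ (Theorem \ref{MT2}).
	Therefore $\BF$ is the logic of all Feferman predicates.
\end{itemize}
We prove these results for every consistent primitive recursively axiomatized extension $T$ of $\PA$ in the language of arithmetic.
If $T$ proves one of its iterated inconsistency statements, then the strongest such statement has to be added to the logic.

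In Section \ref{Sec:DC}, we introduce the predicates, their derivability conditions and the two logics, and we state the main theorems.
The new point here is that the modified Feferman predicate, which is $\Sigma_2$, is contained in a $\Sigma_1$ predicate satisfying a Rosser-type condition.
In Section \ref{Sec:Sol}, we prepare the part of Solovay's construction that is common to both theorems.
Sections \ref{Sec:mF} and \ref{Sec:F} contain the proofs of the two theorems.
In Section \ref{Sec:Cor}, we derive some consequences.

\section{Predicates, conditions and logics}\label{Sec:DC}

We fix a consistent primitive recursively axiomatized theory $T$ in the language of first-order arithmetic, and we assume that $T$ extends $\PA$, verifiably in $\PA$.
Let $\Prf_T(x, y)$ be any standard primitive recursive proof predicate of $T$, where each $y$ is a proof of at most one formula.
Let $\PR_T(x) :\equiv \exists y \Prf_T(x, y)$, and let $\PRL(x)$ be the provability predicate of first-order logic.
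For a sentence or a finite set of sentences $X$, the sentence $\Con(X)$ says that $X$ is consistent in first-order logic.
We identify a finitely axiomatized theory with the conjunction of its axioms.
When we reason inside a theory, phrases such as ``$T$ proves $\varphi$'' and ``$X$ is consistent'' stand for their formalizations.

We write $\bot$ for $0 \neq 0$ and $\Box \varphi$ for $\PR_T(\gdl{\varphi})$.
When a formula $\Phi(x)$ is under discussion, we write $\tri \varphi$ for $\Phi(\gdl{\varphi})$.
The \textit{height} $\hgt(T)$ of $T$ is the least $n$ such that $T \vdash \Box^n \bot$, and it is $\omega$ if there is no such $n$.
Thus $\hgt(T) \geq 1$, and $\hgt(T) = \omega$ if $T$ is $\Sigma_1$-sound.

Besides L\"ob's theorem and the simultaneous fixed point lemma, we use the formalized versions of three well-known theorems (see \cite{Fef60,HP93,Lin03}).

\begin{fact}\label{Fact}
$\PA$ proves the following statements.
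\begin{enumerate}
	\item Robinson's arithmetic $\mathsf{Q}$ proves every true $\Sigma_1$ sentence.
	\item For every finite set $X$ of sentences provable in $T$, $T$ proves $\Con(X)$.
	\item For every consistent sentence $\rho$ implying $\IS{1}$, the sentence $\rho \land \neg \Con(\rho)$ is consistent.
\end{enumerate}
\end{fact}

\subsection{Feferman predicates}

\begin{defn}
A \textit{chain} for $T$ is a primitive recursive sequence $\tau = (\tau_n)_{n \in \omega}$ of sentences such that $\PA$ proves the following statements.
\begin{enumerate}
	\item For every $n$, $\tau_{n+1}$ implies $\tau_n$.
	\item A sentence is provable in $T$ if and only if some $\tau_n$ proves it.
\end{enumerate}
The \textit{Feferman predicate} $\PRF{\tau}(x)$ says that some consistent $\tau_n$ proves the sentence $x$.
\end{defn}

\begin{defn}
A chain $\rho$ is \textit{reflexive} if $\PA$ proves that $\rho_0$ implies $\IS{1}$ and that $\rho_{n+1}$ implies $\Con(\rho_n)$ for every $n$.
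For such a chain, let
\[
	\rho^\ast_n :\equiv \rho_n \land (\Con(\rho_n) \to \rho_{n+1}).
\]
\end{defn}

Since $\rho_{n+1}$ implies $\rho_n^\ast$ and $\rho_n^\ast$ implies $\rho_n$, the sequence $\rho^\ast$ is again a chain.
For $T = \PA$, the sequence $\rho_n :\equiv \IS{n+1}$ is a reflexive chain (see \cite{HP93}).
In general, let $\rho_0 :\equiv \IS{1}$ and $\rho_{n+1} :\equiv \rho_n \land \Con(\rho_n) \land \psi_n$, where $\psi_n$ is the conclusion of $n$ if $n$ is a $T$-proof of a sentence, and is $0 = 0$ otherwise.
By Fact \ref{Fact}.2 and induction in $\PA$, this is a reflexive chain for $T$.

\begin{defn}[Visser \cite{Vis89}]\label{DefmF}
In $\PA$, we define finite sets $X_y$ of sentences by $X_0 := \emptyset$ and
\[
	X_{y+1} := \begin{cases} X_y \cup \{\varphi\} & \text{if $y$ is a $T$-proof of a sentence $\varphi$} \\
	& \text{and $X_y \cup \{\varphi\}$ is consistent}, \\
	X_y & \text{otherwise}. \end{cases}
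\]
The \textit{modified Feferman predicate} $\PRM(x)$ is a $\Sigma_2$ formula expressing $\exists y (x \in X_y)$.
\end{defn}

\subsection{Derivability conditions}

\begin{defn}
We consider the following conditions on a formula $\Phi(x)$.
Here $\varphi$ and $\psi$ range over all sentences.
\begin{description}
	\item [$\D{1}$] If $T \vdash \varphi$, then $T \vdash \tri \varphi$.
	\item [$\FD$] $\PA \vdash \Box \varphi \to \Box \tri \varphi$.
	\item [$\D{2}$] $T \vdash \tri(\varphi \to \psi) \to (\tri \varphi \to \tri \psi)$.
	\item [$\PC$] $T \vdash \PRL(\gdl{\varphi}) \to \tri \varphi$.
	\item [$\SC$] $T \vdash \sigma \to \tri \sigma$ for every $\Sigma_1$ sentence $\sigma$.
	\item [$\Cns$] $T \vdash \neg \tri \bot$.
	\item [$\Agr$] $T \vdash \Box \varphi \leftrightarrow (\tri \varphi \lor \Box \bot)$.
	\item [$\Cmp$] $T \vdash \Box \bot \to (\tri \varphi \lor \tri \neg \varphi)$.
	\item [$\Env$] There is a $\Sigma_1$ formula $\Psi(x)$ such that for all $\varphi$,
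	\[
		T \vdash \tri \varphi \to \Psi(\gdl{\varphi}) \quad \text{and} \quad \PA \vdash \Box \neg \varphi \to \Box \neg \Psi(\gdl{\varphi}).
	\]
\end{description}
We say that $\Phi(x)$ is \textit{adequate} if it satisfies $\FD$, $\D{2}$, $\PC$, $\Cns$ and $\Agr$.
\end{defn}

We call the formula $\Psi(x)$ in $\Env$ an \textit{envelope} of $\Phi(x)$.
The second requirement on it is one of the axioms of Shavrukov's logic of Rosser provability \cite{Sha91}.

\begin{prop}\label{P1}
Every adequate formula satisfies $\D{1}$ and $\SC$.
\end{prop}
\begin{proof}
If $T \vdash \varphi$, then $\Box \varphi$ is true.
By $\FD$, so is $\Box \tri \varphi$, and this gives $\D{1}$.
The implication from $\D{1}$, $\D{2}$ and $\PC$ to $\SC$ is in Kurahashi \cite[Proposition 2.4]{Kur20a}.
Indeed, for a $\Sigma_1$ sentence $\sigma$, we have $T \vdash \sigma \to \tri(\mathsf{Q} \to \sigma)$ by Fact \ref{Fact}.1 and $\PC$, and $T \vdash \tri \mathsf{Q}$ by $\D{1}$.
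\end{proof}

The first two clauses of the next proposition are known from \cite{Mon78,Vis89}.
The third clause is what makes the embedding of sticks possible.

\begin{prop}\label{P2}\leavevmode
\begin{enumerate}
	\item For every chain $\tau$, $\PRF{\tau}(x)$ is adequate.
	\item $\PRM(x)$ is adequate and satisfies $\Cmp$.
	\item $\PRM(x)$ satisfies $\Env$.
\end{enumerate}
\end{prop}
\begin{proof}
1. The condition $\Cns$ is immediate, and $\D{2}$ holds because the chain is increasing.
Since $T \vdash \Con(\tau_0)$, we have $\PC$.
For $\Agr$ and $\FD$, we work in $\PA$.
Clearly $\tri \varphi$ implies $\Box \varphi$.
If $T$ is consistent, then so is every $\tau_n$, and hence the converse also holds.
This gives $\Agr$.
Finally, suppose $\Box \varphi$, and take $n$ such that $\tau_n$ proves $\varphi$.
By Fact \ref{Fact}, $T$ proves both this statement and $\Con(\tau_n)$.
Hence $\Box \tri \varphi$.

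2. We work in $\PA$.
The sets $X_y$ are increasing, consistent, and consist of theorems of $T$.
Their union is closed under logical consequence.
Indeed, suppose that $X_y$ proves a sentence $\psi$.
Then $\psi$ has a $T$-proof $z$.
Every member of $X_z \cup \{\psi\}$ follows from the consistent set $X_{\max(y, z)}$, and so $\psi \in X_{z+1}$.
This gives $\D{2}$, $\PC$ and $\Cns$.

If $T$ is consistent, then no proof of a sentence is rejected, and $\Agr$ follows.
If $T$ is inconsistent, then $\varphi$ has a $T$-proof $z$.
Either $\varphi \in X_{z+1}$ or $X_z$ proves $\neg \varphi$, and $\Cmp$ follows.

Let $Y_y$ be the set of sentences having a $T$-proof less than $y$.
By Fact \ref{Fact}.1 and \ref{Fact}.2, for every sentence $\varphi$,
\begin{align}\label{eqY}
	\PA \vdash \Box \varphi \to \Box \exists y (\gdl{\varphi} \in Y_y \land \Con(Y_y)).
\end{align}
Also $\PA$ proves that $X_y = Y_y$ whenever $Y_y$ is consistent.
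Thus we obtain $\FD$.

3. We say that a finite set $X$ of sentences is \textit{$t$-consistent} if it contains no pair $\psi, \neg \psi$ and no $z \leq t$ is a refutation of $X$ in first-order logic.
Define $X^t_y$ as in Definition \ref{DefmF}, with ``$t$-consistent'' in place of ``consistent''.
The function $(t, y) \mapsto X^t_y$ is primitive recursive.
So we have a $\Sigma_1$ formula
\[
	\Psi(x) :\equiv \exists t \exists y (x \in X^t_y).
\]

We work in $\PA$.
A consistent set is $t$-consistent for all $t$, and an inconsistent set is not $t$-consistent for large $t$.
By induction on $y$, it follows that $X^t_y = X_y$ for all sufficiently large $t$.
Therefore $\tri \varphi$ implies $\Psi(\gdl{\varphi})$.

Still in $\PA$, suppose that $\neg \varphi \in Y_y$ and that $Y_y$ is consistent.
Then for every $t$, we have $X^t_y = Y_y$, and so $\neg \varphi \in X^t_y$.
The sets $X^t_z$ increase with $z$, and none of them contains both $\varphi$ and $\neg \varphi$.
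Hence $\neg \Psi(\gdl{\varphi})$.
This argument can be carried out under $\Box$.
By (\ref{eqY}) for $\neg \varphi$, we conclude $\PA \vdash \Box \neg \varphi \to \Box \neg \Psi(\gdl{\varphi})$.
\end{proof}

\subsection{The logics $\BF$ and $\BMF$}

The axioms of $\BF$ are the tautologies, the schemata $\Box(A \to B) \to (\Box A \to \Box B)$ and $\Box(\Box A \to A) \to \Box A$, and A1--A5.
Its rules are modus ponens and necessitation for both $\Box$ and $\tri$.
The logic $\BMF$ has the additional schema A6.
For $L \in \{\BF, \BMF\}$ and $1 \leq n < \omega$, let $L_n$ be $L$ with the additional axiom $\Box^n \bot$.
Let $L_\omega := L$.

\begin{defn}
Let $R$ be a strict partial order on a nonempty finite set $W$, and let $S$ be a binary relation on $W$.
The $R$-maximal points are called \textit{ends}, and $E$ denotes the set of ends.
Let $R(w)$ and $S(w)$ be the sets of $R$-successors and $S$-successors of $w$, respectively.
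We say that $(W, R, S)$ is a \textit{$\BF$-frame} if it satisfies the following conditions.
\begin{enumerate}
	\item If $w \notin E$, then $S(w) = R(w)$.
	\item If $w \in E$, then $\emptyset \neq S(w) \subseteq E$.
	\item If $w R v$ and $v S u$, then $w R u$.
\end{enumerate}
It is a \textit{$\BMF$-frame}, or a \textit{lolly frame}, if moreover every end has exactly one $S$-successor.
The \textit{height} of the frame is the largest number of elements of an $R$-chain.
The operators $\Box$ and $\tri$ are interpreted by $R$ and $S$, respectively.
\end{defn}

Let $\Sub(A)$ be the set of subformulas of $A$.
Let $\Theta(A)$ consist of $\bot$ and all $B$ such that $\Box B$ or $\tri B$ is in $\Sub(A)$.
For $\BMF$, the following proposition is essentially due to Visser \cite{Vis89}.
We include a proof covering all cases.

\begin{prop}\label{Kripke}
Let $L \in \{\BF, \BMF\}$ and $1 \leq n \leq \omega$.
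Then $L_n \vdash A$ if and only if $A$ is valid in all $L$-frames of height at most $n$.
In particular, $L_n$ is decidable.
\end{prop}
\begin{proof}
Soundness is checked directly.
For the converse, let $R^c$ and $S^c$ be the relations of the canonical model of $L_n$.
We call a maximal consistent set \textit{terminal} if it contains $\Box \bot$.
The axioms give the following properties.
\begin{enumerate}
	\item [(a)] $R^c$ is transitive. If $\Box B \notin x$, then $x$ has an $R^c$-successor containing $\neg B$ and $\Box B$.
	\item [(b)] If $x$ is not terminal, then $\Box B \in x \iff \tri B \in x$ (by A3).
	\item [(c)] If $x$ is terminal, then $x$ has an $S^c$-successor, and all of them are terminal (by A2 and A5). If $L = \BMF$, then there is only one (by A6).
	\item [(d)] If $x R^c y$ and $y S^c z$, then $x R^c z$ (by A4).
\end{enumerate}
We say that a point $w$ of a model \textit{represents} $x$ if $w \Vdash B \iff B \in x$ for all $B \in \Sub(A)$.

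First, let $C$ be a nonempty set of terminal sets which is closed under $S^c$.
Let the points of the model $M(C)$ be the sets $x \cap \Sub(A)$ for $x \in C$, with the evident valuation.
For each point $t$, choose $x_t \in C$ with $t = x_t \cap \Sub(A)$.
Let $R$ be empty, and let $S(t) := \{y \cap \Sub(A) : x_t S^c y\}$.
By (c), this is an $L$-frame of height $1$.
By induction on formulas, $x \cap \Sub(A)$ represents $x$ for every $x \in C$.

Secondly, for each non-terminal $x$, we construct a model $M(x)$ on an $L$-frame with an $R$-least point $r$ and the following properties.
\begin{itemize}
	\item The point $r$ represents $x$, and every other point represents some $R^c$-successor of $x$.
	\item If $\Box^k \bot \in x$, then the height is at most $k$.
\end{itemize}
We proceed by induction on the number of $B \in \Theta(A)$ with $\Box B \notin x$.
For each such $B$, take an $R^c$-successor $y_B$ of $x$ containing $\neg B$ and $\Box B$.
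The number in question is smaller for $y_B$.
Let $C$ be the set of terminal $R^c$-successors of $x$.
It contains $y_\bot$, and it is closed under $S^c$ by (c) and (d).
Take the disjoint union of $M(C)$ and the models $M(y_B)$ for the non-terminal $y_B$.
Add a point $r$ which is $R$-related and $S$-related to all old points, and give it the valuation of $x$.

The result is an $L$-frame.
Every old point represents an $R^c$-successor of $x$, and every $y_B$ is represented.
By (b) and induction on formulas, $r$ represents $x$.
If $\Box^k \bot \in x$, then $k \geq 2$ and $\Box^{k-1} \bot \in y_B$ for each $B$, which gives the bound on the height.

Finally, if $L_n \nvdash A$, take $x$ with $A \notin x$.
If $x$ is not terminal, then $M(x)$ is the required countermodel.
Otherwise, we use $M(C)$ for the set $C$ of all terminal sets.
\end{proof}

\subsection{Arithmetical completeness}

A \textit{realization based on} $\Phi(x)$ is a mapping $f$ from bimodal formulas to sentences which commutes with the propositional connectives and satisfies $f(\Box A) \equiv \PR_T(\gdl{f(A)})$ and $f(\tri A) \equiv \Phi(\gdl{f(A)})$.
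Let $\PL_T(\Phi)$ be the set of all $A$ such that $T \vdash f(A)$ for every such $f$.
From the definitions and Proposition \ref{P1}, we obtain arithmetical soundness.

\begin{prop}\label{Sound}
If $\Phi(x)$ is adequate, then $\BF_{\hgt(T)} \subseteq \PL_T(\Phi)$.
If it also satisfies $\Cmp$, then $\BMF_{\hgt(T)} \subseteq \PL_T(\Phi)$.
\end{prop}

We can now state our main theorems.
They are proved in Sections \ref{Sec:mF} and \ref{Sec:F}.

\begin{thm}\label{MT1}
If $\Phi(x)$ is adequate and satisfies $\Cmp$ and $\Env$, then $\PL_T(\Phi) = \BMF_{\hgt(T)}$.
In particular, $\PL_T(\PRM) = \BMF_{\hgt(T)}$.
\end{thm}

\begin{thm}\label{MT2}
For every reflexive chain $\rho$ for $T$, $\PL_T(\PRF{\rho^\ast}) = \BF_{\hgt(T)}$.
\end{thm}

\begin{rem}
Frames without sticks do not suffice for Theorem \ref{MT1}.
In such a frame, $S$ is a permutation of $E$, and so it permutes each set $R(w) \cap E$.
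Hence the formula
\[
	\Box(\Box \bot \to \tri p) \to \Box(\Box \bot \to p)
\]
is valid there.
However, it fails at a point lying below two ends $e_0$ and $e_1$ such that $S(e_0) = S(e_1) = \{e_1\}$ and $p$ holds only at $e_1$.
\end{rem}

\section{Solovay families}\label{Sec:Sol}

In this section, we fix an adequate formula $\Phi(x)$ and a $\BF$-frame $(W, R, S)$ with $W = \{1, \ldots, N\}$.
Let $W^+ := W \cup \{0\}$, and extend $R$ by putting $0 R w$ for all $w \in W$.
For $e \in E$, let $O(e) \subseteq E$ be the set of points reachable from $e$ in zero or more $S$-steps.

Given sentences $\lambda_w$ for $w \in W^+$, we define Solovay's function $h$ as usual \cite{Sol76}.
Let $h(0) := 0$.
Let $h(y+1)$ be the least $v$ such that $h(y) R v$ and $\neg \lambda_v$ has a $T$-proof $\leq y$, if there is such a $v$.
Otherwise, let $h(y+1) := h(y)$.
Let $\mu_w$ be the sentence saying that $h$ is eventually constant with value $w$.
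The next lemma is immediate from the definition and the finiteness of the frame.

\begin{lem}\label{SL1}
$\PA$ proves the following statements.
\begin{enumerate}
	\item Exactly one of the sentences $\mu_w$ $(w \in W^+)$ holds.
	\item $\exists y (h(y) = w) \to \mu_w \lor \bigvee_{w R v} \mu_v$, for $w \in W^+$.
	\item $\mu_w \to \Box \neg \lambda_w$, for $w \in W$.
	\item $\mu_w \to \neg \Box \neg \lambda_v$, for $w \in W^+$ and $w R v$.
\end{enumerate}
In particular, for $e \in E$, $\mu_e$ is $\PA$-provably equivalent to the $\Sigma_1$ sentence $\exists y (h(y) = e)$.
\end{lem}

In Solovay's proof, $\lambda_w$ is equivalent to $\mu_w$ for all $w$.
We require this only at points which are not ends.

\begin{defn}
We say that $(\lambda_w)_{w \in W^+}$ is a \textit{Solovay family} if it satisfies the following conditions.
\begin{description}
	\item [S1] $\PA$ proves $\neg(\lambda_w \land \lambda_v)$ for $w \neq v$, $\lambda_w \leftrightarrow \mu_w$ for $w \in W^+ \setminus E$, and $\mu_e \to \bigvee_{w \in O(e)} \lambda_w$ for $e \in E$.
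	\item [S2] $\PA \vdash \mu_e \to \Box \bot$ for $e \in E$.
	\item [S3] $T \vdash \lambda_w \to \tri \bigl(\bigvee_{w S v} \lambda_v \bigr) \land \bigwedge_{w S v} \neg \tri \neg \lambda_v$ for $w \in E$.
\end{description}
\end{defn}

By S1 and Lemma \ref{SL1}.1, $\PA$ proves $\bigvee_{w \in W^+} \lambda_w$, and it proves $\lambda_w \to \bigvee_{e \in E} \mu_e$ for $w \in E$.

\begin{lem}\label{SL2}
Let $(\lambda_w)_{w \in W^+}$ be a Solovay family.
Fix a valuation on $W^+$, and let $f$ be the realization with $f(p) \equiv \bigvee \{\lambda_w : w \in W^+,\ w \Vdash p\}$.
\begin{enumerate}
	\item For $w \in W$, $\PA \vdash \lambda_w \to \Box \bigvee_{w R v} \lambda_v$.
	\item Let $w \in W$. If $w \Vdash B$, then $T \vdash \lambda_w \to f(B)$. If $w \nVdash B$, then $T \vdash \lambda_w \to \neg f(B)$.
	\item If the height of $(W, R, S)$ is at most $\hgt(T)$, then $\lambda_0$ is true, and $T + \lambda_w$ is consistent for every $w \in W$.
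\end{enumerate}
\end{lem}
\begin{proof}
1. If $w \in E$, then $\PA \vdash \lambda_w \to \Box \bot$ by S2.
Suppose $w \notin E$.
In $\PA$, $\lambda_w$ implies $\Box \exists y (h(y) = w)$ and $\Box \neg \mu_w$.
Hence it implies $\Box \bigvee_{w R v} \mu_v$.
Let $w R v$.
If $v \notin E$, then $\mu_v$ implies $\lambda_v$.
If $v \in E$, then $\mu_v$ implies $\bigvee_{u \in O(v)} \lambda_u$, and $O(v) \subseteq R(w)$ by the third frame condition.
This proves the clause.

2. We use induction on $B$.
The cases of variables and connectives are clear from S1.
If $w R v$, then $w \notin E$, and so $\PA \vdash \lambda_w \to \neg \Box \neg \lambda_v$ by Lemma \ref{SL1}.4.
Together with clause 1, this settles the case $B \equiv \Box C$.

Let $B \equiv \tri C$.
If $w \notin E$, then $\PA \vdash \lambda_w \to \neg \Box \bot$, and so $T \vdash \lambda_w \to (\tri f(C) \leftrightarrow \Box f(C))$ by $\Agr$.
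Since $S(w) = R(w)$, the previous case applies.
Now let $w \in E$.
If $w \Vdash \tri C$, then $T \vdash \bigvee_{w S v} \lambda_v \to f(C)$.
Hence $T \vdash \lambda_w \to \tri f(C)$ by $\D{1}$, $\D{2}$ and S3.
If $w \nVdash \tri C$, then $T \vdash f(C) \to \neg \lambda_v$ for some $v \in S(w)$.
Hence $T \vdash \lambda_w \to \neg \tri f(C)$ by the same conditions.

3. Let $k$ be the height of the frame.
By clause 1 and induction on the length of $R$-chains, $\PA \vdash \lambda_w \to \Box^k \bot$ for every $w \in W$.
If $\lambda_0$ were false, then $\Box^k \bot$ would be true.
This would give $T \vdash \Box^{k-1} \bot$, contradicting $k \leq \hgt(T)$.
So $\lambda_0$ is true, and $T \nvdash \neg \lambda_w$ for $w \in W$ by Lemma \ref{SL1}.4.
\end{proof}

\begin{prop}\label{Crit}
Let $L \in \{\BF, \BMF\}$.
If every $L$-frame has a Solovay family for $\Phi(x)$, then $\PL_T(\Phi) \subseteq L_{\hgt(T)}$.
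\end{prop}
\begin{proof}
Suppose $L_{\hgt(T)} \nvdash A$.
By Proposition \ref{Kripke}, $A$ fails at a point $w$ of a model on an $L$-frame of height at most $\hgt(T)$.
By Lemma \ref{SL2}, $T + \lambda_w$ is consistent and proves $\neg f(A)$.
Hence $T \nvdash f(A)$.
\end{proof}

\section{Proof of Theorem \ref{MT1}}\label{Sec:mF}

In this section, we fix an adequate formula $\Phi(x)$ satisfying $\Cmp$, an envelope $\Psi(x)$ of it, and a lolly frame $(W, R, S)$.
For $w \in E$, let $s(w)$ be the unique $S$-successor of $w$.
By Propositions \ref{P2}, \ref{Sound} and \ref{Crit}, it suffices to construct a Solovay family.

We first explain the idea.
On a circle, which is the case treated by Visser \cite{Vis89}, each point has a unique predecessor.
So $\lambda_w$ can simply say that $\tri \lambda_{s(w)}$ holds.
With a stick there are two difficulties.
The point where the stick meets the circle has two predecessors, and the tip $e$ of the stick has none, so that $\tri \lambda_e$ must be refutable.
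We let the $\Sigma_1$ sentence $\Psi(\gdl{\lambda_e})$ choose between the two predecessors: the stick is used exactly when this sentence is false.
Then both $\tri \lambda_e$ and a refutation of $\lambda_e$ will turn out to defeat themselves.

Let $e \in E$.
We list $O(e)$ without repetition as $e_0, \ldots, e_{l-1}$, where
\[
	e_0 = e, \qquad s(e_j) = e_{j+1} \ \ (j < l-1), \qquad s(e_{l-1}) = e_k.
\]
The numbers $k < l$ depend on $e$, and the stick consists of the points $e_j$ with $j < k$.
We define functions $p_e, q_e : E \to O(e)$ by
\[
	p_e(v) := \begin{cases} e_{j-1} & \text{if $v = e_j$ and $j > 0$}, \\ e_{l-1} & \text{otherwise}, \end{cases}
	\qquad
	q_e(v) := \begin{cases} e_{l-1} & \text{if $v = e_k$}, \\ p_e(v) & \text{otherwise}. \end{cases}
\]

\begin{lem}\label{ML1}\leavevmode
\begin{enumerate}
	\item The restriction of $p_e$ to $O(e)$ is a cyclic permutation of length $l$.
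	\item Let $v \in O(e)$. If $v \neq e_0$ or $k = 0$, then $s(p_e(v)) = s(q_e(v)) = v$.
	\item If $q_e(v) = e_j$ and $j < k$, then $v = e_{j+1}$ and $j + 1 < k$.
\end{enumerate}
\end{lem}
\begin{proof}
Clauses 1 and 2 are immediate.
In clause 3, we have $e_j \neq e_{l-1}$ because $j < k \leq l-1$.
Hence $v \neq e_k$ and $p_e(v) = e_j$, and the conclusion follows.
\end{proof}

Given sentences $\lambda_w$, let $\sigma_e :\equiv \Psi(\gdl{\lambda_e})$ for $e \in E$.
For $v \in E$, let $\nu_v$ say that $v$ is the least $u \in E$ such that $\tri \lambda_u$ holds, or that there is no such $u$ and $v = \min E$.
By propositional logic, exactly one of the sentences $\nu_v$ holds.
By the fixed point lemma, we choose the sentences $\lambda_w$ so that $\PA$ proves $\lambda_w \leftrightarrow \mu_w$ for $w \in W^+ \setminus E$, and
\begin{align}\label{eqFP}
	\lambda_w \leftrightarrow \bigvee_{e \in E} \Biggl( \mu_e \land \Biggl( \Bigl(\neg \sigma_e \land \bigvee_{p_e(v) = w} \nu_v \Bigr) \lor \Bigl(\sigma_e \land \bigvee_{q_e(v) = w} \nu_v \Bigr) \Biggr) \Biggr)
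\end{align}
for $w \in E$.
Since $p_e$ and $q_e$ are functions with values in $O(e)$, S1 holds.

By a \textit{completion} of a theory, we mean a maximal consistent set of sentences containing it.

\begin{lem}\label{ML2}
Let $e \in E$, and let $\Gamma_0$ be a completion of $T + \Box \bot + \mu_e$.
Define $\Gamma_{i+1} := \{\varphi : \tri \varphi \in \Gamma_i\}$.
Then the following hold for all $i$.
\begin{enumerate}
	\item $\Gamma_i$ is a completion of $T + \Box \bot + \mu_e$, and every $\Sigma_1$ sentence in $\Gamma_i$ is in $\Gamma_{i+1}$.
	\item There is a unique $w_i \in W^+$ with $\lambda_{w_i} \in \Gamma_i$, and $w_i \in O(e)$.
	\item If $\sigma_e \notin \Gamma_i$, then $w_i = p_e(w_{i+1})$. If $\sigma_e \in \Gamma_i$, then $w_i = q_e(w_{i+1})$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Suppose that $\Gamma_i$ is a completion of $T + \Box \bot + \mu_e$.
By $\D{1}$ and $\D{2}$, $\Gamma_{i+1}$ contains the theorems of $T$ and is closed under modus ponens.
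It is consistent by $\Cns$, and it is complete by $\Cmp$.
By $\SC$, it contains every $\Sigma_1$ sentence in $\Gamma_i$.
In particular, it contains $\Box \bot$ and $\mu_e$.

2. This follows from clause 1 and S1.

3. By clause 2, $w_{i+1}$ is the only $v \in E$ with $\tri \lambda_v \in \Gamma_i$.
Hence $\nu_{w_{i+1}} \in \Gamma_i$, and the clause follows from (\ref{eqFP}).
\end{proof}

\begin{lem}\label{ML3}
The condition {\rm S2} holds.
\end{lem}
\begin{proof}
Let $e \in E$ and $\chi :\equiv \neg \lambda_e \land \neg \sigma_e$.
We claim that
\begin{align}\label{eqchi}
	T \vdash \mu_e \land \bigwedge_{i < l} \tri^i \chi \to \neg \Box \bot.
\end{align}
Otherwise, there is a completion $\Gamma_0$ of $T + \Box \bot + \mu_e$ such that, in the notation of Lemma \ref{ML2}, $\chi \in \Gamma_i$ for all $i < l$.
Then $w_i = p_e(w_{i+1})$ for all $i < l$.
By Lemma \ref{ML1}.1, the points $w_0, \ldots, w_{l-1}$ exhaust $O(e)$.
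So $w_i = e$ for some $i < l$, and this contradicts $\neg \lambda_e \in \Gamma_i$.
We have shown (\ref{eqchi}).

Now we work in $\PA$ and suppose $\mu_e$.
By Lemma \ref{SL1}, we have $\Box \mu_e$ and $\Box \neg \lambda_e$.
The latter gives $\Box \neg \sigma_e$ by $\Env$, and hence $\Box \chi$.
By $\FD$, $\Box \tri^i \chi$ holds for each $i < l$.
Then (\ref{eqchi}) gives $\Box \neg \Box \bot$.
By the formalized L\"ob theorem, we obtain $\Box \bot$.
\end{proof}

\begin{lem}\label{ML4}
The condition {\rm S3} holds.
\end{lem}
\begin{proof}
Let $w \in E$, and let $\Gamma_0$ be any completion of $T + \lambda_w$.
By S1 and S2, $\Gamma_0$ contains $\mu_e$ for some $e \in E$, and it contains $\Box \bot$.
So Lemma \ref{ML2} applies, with $w_0 = w$.

Suppose, for a contradiction, that $k > 0$ and $w_1 = e_0$.
Then $\tri \lambda_e \in \Gamma_0$, and so $\sigma_e \in \Gamma_0$ by $\Env$.
Since $\sigma_e$ is $\Sigma_1$, it belongs to every $\Gamma_i$.
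Hence $w_i = q_e(w_{i+1})$ for all $i$.
Starting from $w_1 = e_0$ and applying Lemma \ref{ML1}.3 repeatedly, we obtain $j < k$ and $w_{j+1} = e_j$ for every natural number $j$.
This is impossible.

Therefore $w_1 \neq e_0$ or $k = 0$.
By Lemmas \ref{ML2}.3 and \ref{ML1}.2, we have $s(w) = w_1$.
Thus $\lambda_{s(w)} \in \Gamma_1$ and $\neg \lambda_{s(w)} \notin \Gamma_1$.
This means that $\Gamma_0$ contains $\tri \lambda_{s(w)} \land \neg \tri \neg \lambda_{s(w)}$.
Since $\Gamma_0$ is arbitrary, S3 follows.
\end{proof}

We have constructed a Solovay family, and the proof of Theorem \ref{MT1} is complete.

\section{Proof of Theorem \ref{MT2}}\label{Sec:F}

In this section, we fix a reflexive chain $\rho$ and a $\BF$-frame $(W, R, S)$.
Let $\tau := \rho^\ast$ and $\Phi(x) :\equiv \PRF{\tau}(x)$.
Again it suffices to construct a Solovay family.

The first lemma explains the choice of $\tau$.
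If $T$ is inconsistent, then the last consistent member of the chain knows exactly where, in its own models, the chain becomes inconsistent.

\begin{lem}\label{FL1}
$T$ proves that if $\Box \bot$ holds, then there is an $m \geq 1$ with the following properties.
\begin{enumerate}
	\item $\rho_m$ is consistent and $\rho_{m+1}$ is inconsistent.
	\item $\tau_m$ is consistent, and $\Phi(x)$ holds exactly for the sentences $x$ provable from $\tau_m$.
	\item $\tau_m$ proves $\Con(\rho_{m-1}) \land \neg \Con(\rho_m)$.
\end{enumerate}
\end{lem}
\begin{proof}
We work in $T$ and suppose $\Box \bot$.
Then some $\rho_n$ is inconsistent.
Since $T \vdash \Con(\rho_1)$, there is an $m \geq 1$ satisfying clause 1.
As $\rho_{m+1}$ is refutable in first-order logic, $\tau_m$ is logically equivalent to $\rho_m \land \neg \Con(\rho_m)$.
This gives clause 3, because $\rho_m$ implies $\Con(\rho_{m-1})$.
By Fact \ref{Fact}.3, $\tau_m$ is consistent.
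Since $\tau_{m+1}$ implies $\rho_{m+1}$, it is inconsistent, and clause 2 follows.
\end{proof}

We will assign points of the frame to the levels of the chain, going downwards.
Constructions that use the levels of a chain in this way appear in Shavrukov \cite{Sha94} and in Henk and Shavrukov \cite{HS16}.
Our step from one level to the next is the diagonal search used by Kripke \cite{Kri62} for flexible formulas.

Given sentences $\lambda_w$, we make the following definitions in $\PA$.
The number $a$, the function $g$ and the number $d$ are undefined unless $h$ reaches an end.
Suppose that $h$ reaches $e \in E$.
\begin{itemize}
	\item By Lemma \ref{SL1}.3, $T$ proves $\neg \lambda_e$.
	Search for the first pair $(z, n)$ such that $z$ is a proof of $\rho_n \to \neg \lambda_e$ in first-order logic, and let $a := n$.
	\item Let $g(a) := e$.
	If $n < a$ and $g(n+1)$ is defined, search for the first pair $(z, v)$ such that $v \in S(g(n+1))$ and $z$ is a proof of $\tau_{n+1} \to \neg \lambda_v$ in first-order logic.
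	If the search succeeds, let $g(n) := v$.
	\item Let $d$ be the least $n$ such that $n = a$ or $\rho_{n+1}$ is inconsistent.
\end{itemize}
The statements ``$a = x$'' and ``$g(n) = v$'' are expressed by $\Sigma_1$ formulas, and all values of $g$ lie in $O(e)$.
Moreover, $g(d)$ is defined.
Indeed, if $d \leq n < a$, then $\tau_{n+1}$ is inconsistent.
Since every end has an $S$-successor, the searches for $g(a-1), \ldots, g(d)$ all succeed.

By the fixed point lemma, we choose the sentences $\lambda_w$ so that $\PA$ proves $\lambda_w \leftrightarrow \mu_w$ for $w \in W^+ \setminus E$, and
\[
	\lambda_w \leftrightarrow \bigvee_{e \in E} \mu_e \land g(d) = w
\]
for $w \in E$.
By the preceding paragraph, S1 holds.

\begin{lem}\label{FL2}
For all $e, w \in E$, $\PA$ proves the universal closures of the following statements.
\begin{enumerate}
	\item If $\mu_e$, $a = x$ and $\Con(\rho_x)$, then $\lambda_e$.
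	\item If $\mu_e$, $a = x$, $n < x$, $\Con(\rho_n)$, $\neg \Con(\rho_{n+1})$ and $g(n+1) = w$, then $\bigvee_{w S v} \lambda_v$, and $g(n) = u \to \lambda_u$ for each $u \in E$.
\end{enumerate}
\end{lem}
\begin{proof}
In the first case, $d = x$ and $g(d) = e$.
In the second case, $d = n$.
So $g(n)$ is defined, and it belongs to $S(w)$.
\end{proof}

\begin{lem}\label{FL3}
The condition {\rm S2} holds.
\end{lem}
\begin{proof}
We work in $\PA$ and suppose $\mu_e$, where $e \in E$.
Let $x$ be the value of $a$.
By $\Sigma_1$-completeness, $T$ proves $\mu_e$ and $a = \overline{x}$.
It also proves $\Con(\rho_x)$, because it proves $\rho_{x+1}$.
By Lemma \ref{FL2}.1, $T$ proves $\lambda_e$.
Since $T$ proves $\neg \lambda_e$, we obtain $\Box \bot$.
\end{proof}

\begin{lem}\label{FL4}
The condition {\rm S3} holds.
\end{lem}
\begin{proof}
Let $\theta$ be the conjunction of the finitely many sentences in Lemma \ref{FL2} and the equivalences $\mu_e \leftrightarrow \exists y (h(y) = e)$ for $e \in E$.
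Then $\PA \vdash \theta$, and so $T \vdash \tri \theta$ by $\D{1}$.

We work in $T$ and suppose $\lambda_w$, where $w \in E$.
Then $\mu_e$ holds for some $e \in E$, and $\Box \bot$ holds by S2.
Take $m$ as in Lemma \ref{FL1}, and let $x$ be the value of $a$.
The consistent sentence $\tau_m$ proves $\theta$ and all true $\Sigma_1$ sentences.
In particular, it proves $\mu_e$ and $a = \overline{x}$.

First, we show $m \leq x$.
If $m > x$, then $\tau_m$ implies $\rho_x$ and $\Con(\rho_x)$.
The former implies $\neg \lambda_e$ by the definition of $a$.
The latter gives $\lambda_e$ by Lemma \ref{FL2}.1, which is part of $\theta$.
This contradicts the consistency of $\tau_m$.

It follows that $d = m$, and hence $g(m) = w$.
Thus $\tau_m$ proves $g(\overline{m}) = w$ and $\overline{m-1} < \overline{x}$.
By Lemma \ref{FL1}.3, it now proves all hypotheses of Lemma \ref{FL2}.2 for $n = m-1$.
Therefore $\tau_m$ proves
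\begin{align}\label{eqg}
	\bigvee_{w S v} \lambda_v \qquad \text{and} \qquad g(\overline{m-1}) = u \to \lambda_u \quad (u \in E).
\end{align}
In particular, $\tri \bigvee_{w S v} \lambda_v$ holds.

Finally, suppose $\tri \neg \lambda_v$ for some $v \in S(w)$.
Then $\tau_m$ proves $\neg \lambda_v$, and so the search for $g(m-1)$ succeeds.
Let $u := g(m-1)$.
By the definition of $g$, $\tau_m$ proves $\neg \lambda_u$.
On the other hand, $\tau_m$ proves the true $\Sigma_1$ sentence $g(\overline{m-1}) = u$, and hence it proves $\lambda_u$ by (\ref{eqg}).
This again contradicts the consistency of $\tau_m$.
We conclude $\neg \tri \neg \lambda_v$ for all $v \in S(w)$.
\end{proof}

We have constructed a Solovay family.
Theorem \ref{MT2} now follows from Propositions \ref{P2}.1, \ref{Sound} and \ref{Crit}.

\section{Some consequences}\label{Sec:Cor}

Kurahashi \cite{Kur20b} constructed a Rosser provability predicate whose unimodal logic is $\KD$, the normal logic of the axiom $\neg \tri \bot$.
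Our first corollary shows that a Feferman predicate can also have this logic.

\begin{cor}\label{C1}\leavevmode
\begin{enumerate}
	\item $\BF_{\hgt(T)} = \bigcap \{\PL_T(\PRF{\tau}) : \tau\ \text{is a chain for}\ T\}$.
	\item For every reflexive chain $\rho$, the $\Box$-free fragment of $\PL_T(\PRF{\rho^\ast})$ is $\KD$.
\end{enumerate}
\end{cor}
\begin{proof}
1. This follows from Propositions \ref{P2}.1 and \ref{Sound}, Theorem \ref{MT2}, and the existence of a reflexive chain.

2. The fragment contains $\KD$ by A1 and A2.
A formula not provable in $\KD$ fails in a finite serial frame $(W, S)$, and $(W, \emptyset, S)$ is a $\BF$-frame of height $1$.
So such a formula is not provable in $\BF_{\hgt(T)}$.
\end{proof}

In the remaining two corollaries, $(\Phi, L)$ is either $(\PRM, \BMF)$ or $(\PRF{\rho^\ast}, \BF)$ for a reflexive chain $\rho$.
They correspond to the uniform completeness theorem for $\GL$ and to Solovay's second theorem, and we adapt the usual arguments (see \cite{AB05,Boo93}).

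\begin{cor}\label{C2}
There is a single realization $f$ based on $\Phi(x)$ such that for all $A$, $L_{\hgt(T)} \vdash A$ if and only if $T \vdash f(A)$.
\end{cor}
\begin{proof}
The set $U$ of formulas not provable in $L_{\hgt(T)}$ is decidable.
For $A \in U$, our proofs effectively give a realization $f_A$ with $T \nvdash f_A(A)$.
The right-hand sides of our fixed point equations are Boolean combinations of $\Sigma_2$ sentences, up to provable equivalence.
So we can compute a $\Sigma_3$ sentence $\xi_{A, i}$ which is $\PA$-provably equivalent to $f_A(p_i)$.

By the fixed point lemma, there is a formula $\gamma(x)$ with the following property, where $f$ is the realization given by $f(p_i) :\equiv \gamma(\overline{i})$.
Provably in $\PA$, $\gamma(x)$ says that the search for a pair $(z, A)$ such that $A \in U$ and $z$ is a $T$-proof of $f(A)$ succeeds, and that for the first such pair, $\xi_{A, x}$ is a true $\Sigma_3$ sentence.

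Suppose that the search really succeeds, with first pair $(z, A)$.
Then $\PA \vdash f(p_i) \leftrightarrow f_A(p_i)$ for every $i$.
By $\D{1}$ and $\D{2}$ for both predicates, $T \vdash f(A) \leftrightarrow f_A(A)$.
Hence $T \vdash f_A(A)$, a contradiction.
Therefore $T \nvdash f(A)$ for all $A \in U$.
The other implication is Proposition \ref{Sound}.
\end{proof}

\begin{cor}\label{C3}
Suppose that $T$ is sound.
For every bimodal formula $A$, the following are equivalent:
\begin{enumerate}
	\item $f(A)$ is true for every realization $f$ based on $\Phi(x)$.
	\item $L \vdash \bigwedge_{B \in \Theta(A)} (\Box B \to B) \to A$.
\end{enumerate}
\end{cor}
\begin{proof}
$(2 \Rightarrow 1)$: This follows from Proposition \ref{Sound} and the soundness of $T$.

$(1 \Rightarrow 2)$: Suppose that clause 2 fails.
Take a model on an $L$-frame and a point $r$ at which $A$ fails and $\Box B \to B$ holds for all $B \in \Theta(A)$.
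Since $\bot \in \Theta(A)$, $r$ is not an end.
We may assume $W = \{r\} \cup R(r)$, because this set is closed under $R$ and $S$.
Take a Solovay family, give the point $0$ the valuation of $r$, and let $f$ be as in Lemma \ref{SL2}.

We show by induction on $C \in \Sub(A)$ that $T \vdash \lambda_0 \to f(C)$ if $r \Vdash C$, and $T \vdash \lambda_0 \to \neg f(C)$ otherwise.
Since $\PA \vdash \lambda_0 \to \neg \Box \bot$ and $S(r) = R(r)$, the case $C \equiv \tri B$ reduces by $\Agr$ to the following argument for $\Box B$.

If $r \Vdash \Box B$, then $B$ holds at every point of $W$, including $r$.
By Lemma \ref{SL2}.2 and the induction hypothesis, $T \vdash \lambda_w \to f(B)$ for all $w \in W^+$.
Hence $T \vdash f(B)$, and so $T \vdash \Box f(B)$.
If $r \nVdash \Box B$, then $T \vdash f(B) \to \neg \lambda_v$ for some $v \in W$.
Hence $T \vdash \lambda_0 \to \neg \Box f(B)$ by Lemma \ref{SL1}.4.

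We obtain $T \vdash \lambda_0 \to \neg f(A)$.
Since $T$ is sound, $\hgt(T) = \omega$, and $\lambda_0$ is true by Lemma \ref{SL2}.3.
Therefore $f(A)$ is false.
\end{proof}

Theorem \ref{MT1} holds for every order of proofs.
In contrast, Theorem \ref{MT2} and Shavrukov's theorem \cite{Sha94} show that different chains for $\PA$ can have different logics.
Our results do not determine the logic of every individual chain, and so we pose the following problem.

\begin{prob}
Which extensions of $\BF$ are of the form $\PL_\PA(\PRF{\tau})$?
Which of them is obtained when the usual axioms of $\PA$ are listed in the order of a given G\"odel numbering?
\end{prob}

\end{document}
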